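# Local tabularity of superintuitionistic calculi is Π⁰₂-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether a finitely axiomatized superintuitionistic logic is locally tabular. Equivalently, it is undecidable whether a finitely based variety of Heyting algebras is locally finite. The problem is in fact Π⁰₂-complete. We also construct a superintuitionistic logic that is not locally tabular and has no pre-locally tabular extension.

## 1. Introduction

A logic is *locally tabular* if, for each $k$, it has finitely many nonequivalent formulas in $k$ variables. It is *pre-locally tabular* if it is not locally tabular but all its proper extensions are.

**Previous results.** By Segerberg [14] and Maksimova [11], a normal extension of S4 is locally tabular iff it has finite depth. All other normal extensions of S4 are contained in a single pre-locally tabular logic, and the property is decidable [6, §12.4].

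Above intuitionistic logic Int, finite depth is sufficient but not necessary. Mardaev [12] found a continuum of pre-locally tabular logics. Bezhanishvili and Grigolia [4] gave algebraic criteria and asked whether it suffices to test formulas in two variables. Hyttinen and Quadrellaro [9] and Martins and Moraschini [13] showed that no fixed number of variables suffices.

Two questions have remained open, and both are recorded as open in Almeida's 2026 paper [1, §1]. Is local tabularity decidable above Int? Is every non-locally tabular superintuitionistic logic contained in a pre-locally tabular one? The second is the superintuitionistic form of [6, Problem 12.1]. We answer both negatively.

**Theorem A.** *The set of formulas $\varphi$ such that $\mathrm{Int}+\varphi$ is locally tabular is $\Pi^0_2$-complete.*

Thus neither this set nor its complement is recursively enumerable. In particular, there is no recursively enumerable list of formulas, like the finite depth axioms above S4, such that a calculus is locally tabular iff it proves one of them.

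**Theorem B.** *Some superintuitionistic logic is not locally tabular and has no pre-locally tabular extension.*

**Method.** Our viewpoint is close to that of Shapirovsky [15]. Following [16], he treats local tabularity as a uniform bound on tuned refinements of finite partitions. He then controls a chosen part of a frame by adding a bounded number of generators [15, Proposition 3.1 and Lemma 4.1].

We use a similar device to produce axioms. A bounded number of extra generators preserves a local configuration in a quotient of computably bounded size (Lemma 4). Finitely many Jankov formulas can therefore force every unbounded refinement process to simulate a Turing machine.

Wide posets in which a point sees almost all of the preceding layer appear in [13]. Excluding periodic configurations by aperiodic tiles is an idea from [7].

## 2. Preliminaries

A *frame* is a finite rooted poset. Write ${\uparrow}x=\{y:y\ge x\}$ and ${\Uparrow}x={\uparrow}x\setminus\{x\}$. The *depth* $d(x)$ is the length of a longest chain in ${\uparrow}x$, so that maximal points have depth $0$. The *level* $G_n$ of a frame $G$ is its set of points of depth $n$. We also write $G_{\le n}$ and $G_{<n}$.

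A *p-morphism* is a map with $f[{\uparrow}x]={\uparrow}f(x)$ for all $x$. Its fibres form a tuned partition in the sense of [15], and it does not increase depth. A *minor* of a poset with finite principal upsets is a p-morphic image of some ${\uparrow}\rho$. Validity of formulas passes to minors.

Say that $x$ *collapses onto* $y$ if $x\ne y$ and ${\Uparrow}x\in\{{\Uparrow}y,{\uparrow}y\}$. Identifying such a pair is a p-morphism. A point is *rigid* if it collapses onto no point. A level is *rigid* if it is nonempty and all its points are rigid.

A frame is *$k$-generated* if it has $k$ upsets such that each collapsing pair is separated by one of them. Principal upsets of a $k$-generated frame are $k$-generated. A point $x$ of such a frame is determined by ${\Uparrow}x$ and by the generating upsets containing it. Hence
$$|G_{\le n}|\le B(k,n),\qquad\text{where } B(k,-1)=0,\quad B(k,n)=B(k,n-1)+2^{k+B(k,n-1)}.$$

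Given any $k$ upsets of a frame, we can repeatedly identify unseparated collapsing pairs. This gives a p-morphism onto a $k$-generated frame, and each given upset is a union of its fibres. We call this *reducing* the frame by these upsets.

We use four known results.

* **(F1)** (Jankov [10]; see [5, Chapter 3].) From a frame $H$ one can compute a formula $\chi(H)$ such that a poset $F$ with finite principal upsets refutes $\chi(H)$ iff $H$ is a minor of $F$. In particular, the frames validating $\operatorname{Log}F$ are exactly the minors of $F$.
* **(F2)** A superintuitionistic logic is locally tabular iff, for each $k$, its $k$-generated frames have bounded depth. This is [3, Theorem 4.3], combined with the colouring theorem [5, §3.1] and the bound $B$.
* **(F3)** (Herman [8].) Consider deterministic Turing machines with one two-way infinite tape, and configurations with finitely many nonblank squares. The set of machines that halt from every configuration is $\Pi^0_2$-complete.
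* **(F4)** (Berger [2].) Some finite set of Wang tiles tiles the plane but admits no doubly periodic tiling.

An integer $n$ is a *cut* of $G$ if every point of depth $\ge n$ is below every point of depth $<n$. All $n\le0$ are cuts, as are all $n$ greater than or equal to the depth of the root. Put
$$\gamma_0=p_0,\qquad \gamma_{i+1}=p_{i+1}\vee(p_{i+1}\to\gamma_i),\qquad \sigma=(q\to\gamma_3)\vee(p_0\to q).$$

**Lemma 1.**

(a) *A frame refutes $\sigma$ iff it has a four-element chain and a point incomparable with all four elements. Frames validating $\sigma$ satisfy*
$$d(x)\ge d(y)+3\ \Longrightarrow\ x<y.\tag{1}$$

(b) *If levels $n$ and $n+1$ are rigid, then $n$ is not a cut.*

(c) *Consider a sequence of $k$-generated frames validating $\sigma$ whose depths tend to infinity. There is $a\ge0$ such that, for every $t$, the levels $a,\dots,a+t$ are rigid in infinitely many members of the sequence.*

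*Proof.* (a) A refutation gives a chain $x_3<x_2<x_1<x_0$ on which $q$ is true and $p_0$ is false. It also gives a point $y$ at which $p_0$ is true and $q$ is false, so $y$ is incomparable with the chain. Conversely, given such a chain and point, interpret $q,p_0,p_{i+1}$ as ${\uparrow}x_3,{\uparrow}y,{\uparrow}x_i$. If (1) fails, a chain starting at $x$ and passing through four consecutive levels is incomparable with $y$.

(b) If $n$ is a cut, all points of $G_n$ have the same strict upset. By rigidity $G_n=\{y\}$. Every point of $G_{n+1}$ then collapses onto $y$.

(c) Let $V$ be a nonempty upset, and let $e$ be the largest depth of a point of $V$. By (1), $G_{\le e-3}\subseteq V\subseteq G_{\le e}$. If $x$ collapses onto $y$, then $d(y)\in\{d(x),d(x)-1\}$. So $V$ can separate the pair only if $e-2\le d(x)\le e+1$.

Each frame thus has $k$ numbers $e$ such that all its nonrigid points have depth within $2$ of one of them. Pass to a subsequence on which each of these numbers is constant or tends to infinity. Choose $a$ exceeding the constant ones by more than $2$. ∎

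## 3. Circuits and their posets

A *layered graph* $D$ consists of disjoint finite sets $D_n$, indexed by an interval of integers with a least element, and a set of *parents* $P(v)\subseteq D_{n-1}$ for each $v\in D_n$ outside the first layer. Isomorphisms may shift the indices. We call $D$ *infinite* if it has infinitely many layers, all nonempty. A *subgraph* is obtained by passing to a subinterval and then to a set of points closed under parents.

A *patch* is a layered graph with four layers whose last layer has one or two points, all other points being their ancestors. A *rule* is a finite set $\Lambda$ of patches. A layered graph *obeys* $\Lambda$ if each of its subgraphs that is a patch is isomorphic to a member of $\Lambda$.

Fix $b\ge3$. A *$b$-circuit* is a layered graph with the following properties.

* **(C1)** Each point has at most $b$ children. Each point outside the first layer has between $3$ and $b$ parents.
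* **(C2)** If $v\ne v'$ are outside the first layer, then $P(v)\not\subseteq P(v')$.
* **(C3)** Let $u_1,u_2,u_3$ be distinct parents of one point, and suppose they are outside the first layer. For each nonempty $I\subseteq\{1,2,3\}$, some point belongs to $P(u_i)$ exactly for $i\in I$.

Being a $b$-circuit and obeying $\Lambda$ both pass to subgraphs. Sections 3 and 4 prove the following.

**Theorem C.** *From $b$ and a rule $\Lambda$ one can compute a formula $\varphi$ such that:*

(i) *if some infinite $b$-circuit obeys $\Lambda$, then $\mathrm{Int}+\varphi$ is not locally tabular;*

(ii) *if $\mathrm{Int}+\varphi$ is not locally tabular, then some infinite layered graph obeys $\Lambda$.*

### The poset of a circuit

Let $D$ be an infinite $b$-circuit with first layer $D_0$. Put $F_0=D_0\cup\{g_0\}$ with a new point $g_0$. For $n>0$, obtain $F_n$ from $D_n$ by adding *decoys*: one new point $z$ with $P(z)=A$ for each set $A$ that is a proper subset of some $P(v)$, $v\in D_n$. Let $g_n$ be the decoy with $P(g_n)=\varnothing$. By (C2), $P$ is injective on $F_n$.

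Order $F(D)=\bigcup_n F_n$ as follows. For $x\in F_n$ and $y\in F_j$,
$$x<y\iff j\le n-2,\ \text{ or }\ j=n-1\text{ and }y\notin P(x).$$
This relation is transitive. Every decoy is above all points of later layers, and the points of $F_n$ have depth $n$.

**Lemma 2.** *$F(D)$ validates $\sigma$, and its logic is not locally tabular.*

*Proof.* The points incomparable with a given point lie in three layers, and each layer is an antichain. So $\sigma$ is valid.

For $n>0$, the map $P$ is injective on $F_n$, and $F_n$ has at least two decoys. Hence no point collapses onto a point of $F_n$. The singletons of $F_0$ therefore separate all collapsing pairs. The frames ${\uparrow}g_n$ are thus $|F_0|$-generated and have unbounded depth. Apply (F2). ∎

### Minors of this poset

For a point $x$ of any frame $G$, let
$$M(x)=\{y: d(y)=d(x)-1,\ x\not\le y\}.$$
A point is *missed* if it belongs to some $M(x)$. The missed points form a layered graph with parent map $M$.

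Put $w=b2^b$. Level $n$ is *tame* if:

* each $x\in G_n$ is below all of $G_{\le n-2}$;
* $|M(x)|\le b$ for each $x\in G_n$;
* each $y\in G_{n-1}$ belongs to $M(x)$ for at most $w$ points $x$.

We will use the following observation.

> (★) If $G$ validates $\sigma$, levels $n+1,n+2$ are tame, and $n+1$ is not a cut, then $G_n$ contains a missed point.

Indeed, take $x\not\le y$ with $d(x)\ge n+1>d(y)$. By (1), $d(x)\le n+2$. Tameness gives $d(y)=d(x)-1$, so $d(y)=n$.

Let $C$ be a subgraph of the graph of missed points. A *chart* of $C$ consists of a $b$-circuit $E$ with the same index interval and pairwise disjoint nonempty sets $[x]\subseteq E_{d(x)}$, for $x\in C$, each of size at most $b$. For $x,y\in C$ with $x$ outside the first layer, and every $v\in[x]$, we require
$$y\in M(x)\iff [y]\subseteq P(v).\tag{2}$$
The chart is *exact at* such an $x$ if
$$[x]\text{ is a singleton }\{v\}\quad\text{and}\quad P(v)=\bigcup_{y\in M(x)}[y].$$

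**Lemma 3.** *Let $G$ be a minor of $F(D)$ with no cut in $[p,q]$, where $q\ge p+3$. Then levels $p+3,\dots,q+1$ are tame. The graph of missed points on levels $p+3,\dots,q$ has a chart whose circuit is isomorphic to a subgraph of $D$, and which is exact at all its rigid points of depth greater than $p+3$.*

*Proof.* Let $f:{\uparrow}\rho\to G$ be a surjective p-morphism, and put $X_j=F_j\cap{\uparrow}\rho$. The last nonempty $X_j$ is $\{\rho\}$; for this $j$, let $g_j$ denote $\rho$ in this proof. Every earlier $X_j$ contains all decoys of $F_j$. Each $g_j$ is below all earlier sets $X_i$ and above all later ones.

Let $U_j=f[\bigcup_{i\le j}X_i]$. This is an upset; let $\mu_j$ be the largest depth of its points. For $z\in X_j$ we have ${\Uparrow}f(z)\subseteq U_{j-1}$. So $\mu_j$ runs from $0$ to the depth of $G$ in steps of at most one.

*Claim. If $\mu_{j-1}$ is not a cut, then $\mu_j=\mu_{j-1}+1$ and $U_j=G_{\le\mu_j}$.*

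The depth of $G$ is a cut, so $X_j\neq\varnothing$. Put $y=f(g_j)$. Then $U_{j-1}\subseteq{\uparrow}y$.

Suppose $y\in U_{j-1}$. Then ${\uparrow}y=U_{j-1}$, $d(y)=\mu_{j-1}$, and ${\Uparrow}y\subseteq U_{j-2}$. A point outside $U_{j-1}$ has a preimage in a layer of index at least $j$, so it is below all of $U_{j-2}$. Thus every point outside ${\Uparrow}y$ is below every point of ${\Uparrow}y$. It follows that ${\Uparrow}y=G_{<d(y)}$ and that $d(y)$ is a cut, a contradiction.

So $y\notin U_{j-1}$, and $d(y)=\mu_{j-1}+1=\mu_j$. Every point outside $U_j$ is strictly below $y$. This proves the claim.

Shift the layer indices so that $\mu_p=p$. The claim gives $U_j=G_{\le j}$ for $p+1\le j\le q+1$. For $x\in G_j$ with $p+2\le j\le q+1$, the set $[x]=f^{-1}(x)\cap X_j$ is therefore nonempty. For $z\in X_j$ with $p+3\le j\le q+1$, the definition of the order gives
$$f[{\Uparrow}z]=G_{\le j-2}\cup\{y\in G_{j-1}:[y]\not\subseteq P(z)\}.\tag{3}$$
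If $z\in[x]$, this set is ${\Uparrow}x$. This proves (2) and the first two conditions of tameness. The third holds because a point belongs to $P(z)$ for at most $b2^b$ points $z$ of $F(D)$.

If $x$ is missed and $p+3\le d(x)\le q$, then $[x]$ is contained in some $P(z)$. So it consists of at most $b$ points, all in $D$. We have obtained a chart.

Suppose that such an $x$ is rigid, and let $v\in[x]$. Put $A=\bigcup_{y\in M(x)}[y]\subseteq P(v)$. If $A\ne P(v)$, take the decoy $z$ in the layer of $v$ with $P(z)=A$. By (3), $f[{\Uparrow}z]={\Uparrow}x$, so ${\uparrow}f(z)=\{f(z)\}\cup{\Uparrow}x$. Also $f(z)\ne x$, since $[x]$ contains no decoy. Hence $x$ collapses onto $f(z)$, a contradiction.

Thus $P(v)=A$ for every $v\in[x]$. By (C2), $[x]$ is a singleton. ∎

## 4. Proof of Theorem C

Call $n$ *uncut* in a frame if none of $n-7,\dots,n$ is a cut. A frame is *admissible* if the following hold for every uncut $n$:

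* level $n$ is tame;
* the graph of missed points on levels $n-4,\dots,n$ has a chart whose circuit obeys $\Lambda$ and which is exact at all its rigid points of depth greater than $n-4$.

Admissibility is decidable. Indeed, the circuit in a chart of $C$ can be replaced by the subgraph generated by the sets $[x]$, which has at most $|C|(b+\dots+b^5)$ points.

Put
$$K=2^{w+1},\qquad s=4b^4(3+Kb),\qquad N=B(2s+30,14),$$
and define, taking frames up to isomorphism,
$$\varphi=\sigma\wedge\bigwedge\{\chi(H): H\text{ is a non-admissible frame},\ |H|\le N\}.$$

If an infinite $b$-circuit $D$ obeys $\Lambda$, all minors of $F(D)$ are admissible by Lemma 3. By Lemma 2 and (F1), $F(D)$ validates $\varphi$, and its logic is not locally tabular. This proves (i).

For (ii), we move local configurations into small minors.

**Lemma 4.** *Let $G$ validate $\sigma$, let $n\ge10$ be uncut, and let $S$ be a set of at most $s$ points on levels $n-7,\dots,n$. There is a surjective p-morphism $f:{\uparrow}\rho\to H$, with $G_{\le n+1}\subseteq{\uparrow}\rho$ and $|H|\le N$, such that:*

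(a) *$d(f(z))=\max(0,d(z)-n+10)$ for all $z\in{\uparrow}\rho$;*

(b) *for $u\in S$ we have $f^{-1}(f(u))=\{u\}$, and hence $f(z)\le f(u)\iff z\le u$;*

(c) *$10$ is uncut in $H$.*

*Proof.* For each $j\in[n-7,n]$, choose $x_j\not\le y_j$ with $d(x_j)\ge j>d(y_j)$. By (1), $d(x_j)\le n+1$ and $d(y_j)\ge n-9$. Add the points $y_j$ to $S$.

Let $\rho$ be a point of depth $n+4$, or the root if there is none. Then $G_{\le n+1}\subseteq{\uparrow}\rho$. In ${\uparrow}\rho$, identify all points of $G_{\le n-10}$. This is a p-morphism satisfying (a), and its image has depth at most $14$.

Reduce the image by the upsets
$$\{z:d(z)\le j\}\quad(0\le j\le13),\qquad \{z:z\not\le u\},\ \ \{z:z\not<u\}\quad(u\in S).$$
There are at most $2s+30$ of them, so the result $H$ has at most $N$ points. Each fibre of the reduction lies within one level. The reduction is therefore injective on chains and preserves depth. The two upsets attached to $u$ isolate $u$, which gives (b). The pairs $f(x_j),f(y_j)$ witness (c). ∎

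**Lemma 5.** *Let $G$ be a frame validating $\varphi$ whose levels $a,\dots,a+t$ are rigid, where $t\ge21$. Call a point $x$ strong if it is missed and $|M(x)|\ge3$. The strong points on levels $a+13,\dots,a+t-5$, with parent map $M$, form a layered graph that has nonempty layers and obeys $\Lambda$.*

*Proof.* By Lemma 1(b), there is no cut in $[a,a+t-1]$. By (F1), every minor of $G$ with at most $N$ points is admissible.

**Step 1. Levels $a+10,\dots,a+t-1$ are tame.**

By (1), a failure of tameness at level $n$ is witnessed by at most $w+2\le s$ points on levels $n-2,n-1,n$. Apply Lemma 4 to these points. Then level $10$ of $H$ is uncut and not tame, which contradicts admissibility.

On a tame level, $M(x)$ determines ${\Uparrow}x$. By rigidity, $M$ is injective on each of these levels. In particular, each of them has at most one point with $M(x)=\varnothing$.

**Step 2. Local charts.**

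Call $y$ *firm* if $M(y)\ne\varnothing$ or the level of $y$ has at most $K$ points. The rigidity of a firm point will have a witness of bounded size.

Let $a+13\le n\le a+t-1$. Take one or two missed points of $G_n$, and let $C$ be the subgraph they generate on levels $n-4,\dots,n$. We claim that *$C$ has a chart whose circuit obeys $\Lambda$ and which is exact at every firm point of $C$ of depth greater than $n-4$.*

We have $|C|\le4b^4$. Form $S$ by adding to $C$, for each such firm point $y$:

* two distinct immediate successors of $y$;
* the sets $M(z)$ for all $z$ on the level of $y$ with $M(z)\supseteq M(y)$.

The two successors exist because $y$ is rigid and not maximal. By (1), they have depth at least $d(y)-3$. There are at most $K$ relevant points $z$, by firmness and tameness. So $|S|\le s$, and Lemma 4 gives $f$ and $H$.

By Lemma 4(a,b), $f$ is injective on $C$ and maps its points to missed points. Also $M(f(y))=f[M(y)]$ for $y\in C$ outside the first layer.

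We check that $f(y)$ is rigid for each firm $y$ as above. First suppose that ${\Uparrow}f(y)$ has a least element. That element is $f(z)$ for some $z>y$. By Lemma 4(b), $z$ is below or equal to both chosen immediate successors of $y$, which is impossible.

Next suppose that ${\Uparrow}f(y)={\Uparrow}f(z)$ with $f(z)\ne f(y)$. Then $z$ is another point on the level of $y$, and $M(z)\cap S=M(y)\cap S=M(y)$. The choice of $S$ gives $M(z)\subseteq S$. So $M(z)=M(y)$, contrary to Step 1.

Since $H$ is admissible, it has a chart on levels $6,\dots,10$. Setting $[y]=[f(y)]$ and shifting indices proves the claim.

**Step 3. If $x$ is strong and $a+13\le d(x)\le a+t-1$, then all members of $M(x)$ are strong.**

Take the chart of Step 2 for $x$, with $[x]=\{v\}$. Suppose that $M(y)=\varnothing$ for some $y\in M(x)$, and pick $u\in[y]$. Choose two other points $y_1,y_2\in M(x)$. They are firm by Step 1, so $[y_i]=\{u_i\}$. The points $u,u_1,u_2$ are distinct parents of $v$. By (C3), there are
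$$c_1\in (P(u)\cap P(u_1))\setminus P(u_2),\qquad c_2\in (P(u)\cap P(u_2))\setminus P(u_1).$$
Exactness at $y_i$ gives $z_i\in M(y_i)$ with $c_i\in[z_i]\subseteq P(u_i)$. Then $z_1\ne z_2$, so at least one $z_i$ is firm. For this $i$ we have $[z_i]=\{c_i\}\subseteq P(u)$. By (2), $z_i\in M(y)$, a contradiction.

So the chart is exact at every member of $M(x)$. Let $y\in M(x)$, choose two other members $y_1,y_2$, and let $u,u_1,u_2$ be the corresponding points of the circuit. Each of $P(u),P(u_1),P(u_2)$ is a union of sets $[z]$. By (C3), the last two divide $P(u)$ into four nonempty parts. Hence $|M(y)|\ge4$, and $y$ is strong.

**Step 4. The graph of strong points obeys $\Lambda$.**

By Step 3, the strong points in the stated range form a subgraph of the graph of missed points. Consider a patch in it on levels $n-3,\dots,n$. Apply Step 2 to its last layer. All points of the patch are firm, so the chart is exact at all of them. Sending $y$ to the unique element of $[y]$ is then an isomorphism onto a patch of a circuit that obeys $\Lambda$.

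**Step 5. Every level $n\in[a+13,a+t-5]$ contains a strong point.**

First let $x$ be any missed point in the range of Step 2. If $x$ and all members of $M(x)$ are firm, exactness and (C1) give $|M(x)|\ge3$. So $x$ is strong.

Suppose that $G_n$ has no strong point. By Step 3, neither has $G_{n+1}$ or $G_{n+2}$. Let $j\in\{n,n+1\}$, and let $x\in G_j$ be missed. By the preceding paragraph, either $M(x)=\varnothing$, or $M(x)$ contains the unique $y\in G_{j-1}$ with $M(y)=\varnothing$. So $G_j$ has at most $w+1$ missed points. Since $M$ is injective on $G_{j+1}$, we get $|G_{j+1}|\le2^{w+1}=K$.

All points of $G_{n+1}$ and $G_{n+2}$ are therefore firm. By (★), $G_{n+2}$ contains a missed point. This point is strong, a contradiction. ∎

Now suppose that $\mathrm{Int}+\varphi$ is not locally tabular. By (F2) and Lemma 1(c), there are $k$ and $a$ such that, for every $t$, some $k$-generated frame validating $\varphi$ has rigid levels $a,\dots,a+t$.

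Lemma 5 gives arbitrarily long layered graphs obeying $\Lambda$. They all begin at index $a+13$, and their layer of index $n$ has between $1$ and $B(k,n)$ points. König's lemma gives an infinite layered graph obeying $\Lambda$. This proves (ii) and completes the proof of Theorem C. ∎

## 5. Proof of Theorem A

Fix a tile set as in (F4), and let $\mathsf M$ be a Turing machine with state set $Q$. We first describe its computations by labelled layered graphs, and then remove the labels.

### Labelled graphs

A *label* consists of:

* a residue modulo $5$;
* a kind: left end, inner, or right end;
* a tape symbol;
* a mark in $Q\cup\{\triangleright,\triangleleft\}$;
* a Wang tile.

Left ends must be blank and marked $\triangleright$. Right ends must be blank and marked $\triangleleft$. If the mark is a state, $\mathsf M$ must have a transition for that state and symbol. Let $T$ be the finite set of labels.

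We call the points of a $T$-labelled layered graph *cells*. Let $x$ be a cell outside the first layer, with residue $i$. Put $\varepsilon=1,0,-1$ according as $x$ is a left end, inner, or a right end. For $-2\le j\le2$, write $x\langle j\rangle$ for the parent of $x$ with residue $i+\varepsilon+j$, if there is one. Put $\pi x=x\langle0\rangle$. Draw an arrow $x\langle j\rangle\to x\langle j+1\rangle$ whenever $-2\le j\le 1$ and both cells exist.

The graph is *legal* if the following conditions hold. Statements about the parents of a cell apply only outside the first layer.

* **(L1)** The parents of $x$ have distinct residues, and $\pi x$ exists. For $j=0,1$, the cell $x\langle j+1\rangle$ exists iff $x\langle j\rangle$ exists and is not a right end. Likewise, $x\langle -j-1\rangle$ exists iff $x\langle -j\rangle$ exists and is not a left end.
* **(L2)** At most one arrow enters, and at most one leaves, each cell. No arrow enters a left end or leaves a right end. Along an arrow the tiles match horizontally, and the pair of marks is $(\triangleright,\triangleright)$, $(\triangleright,q)$, $(q,\triangleleft)$ or $(\triangleleft,\triangleleft)$, where $q\in Q$.
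* **(L3)** If $x$ is an end, then $\pi x$ is an end of the same kind. If $y\to y'$, then $\pi y'=y\langle1\rangle$ when both cells are inner, and $\pi y'=\pi y$ otherwise.
* **(L4)** The map $\pi$ is injective on inner cells. If $x$ is inner, its tile fits on top of the tile of $\pi x$. Its symbol and its state, or absence of a state, are those produced by one step of $\mathsf M$ at the middle of the three squares $x\langle-1\rangle,x\langle0\rangle,x\langle1\rangle$. An absent cell counts as a blank square without the head.

Legality is a decidable condition imposed *at each pair* $x,x'$ of possibly equal cells in a common layer. It involves only these cells, their parents and their grandparents. Here the statements about arrows are read as statements about the arrows drawn for $x$ and $x'$.

An infinite run of $\mathsf M$ gives an infinite legal graph $W$ as follows. Choose $c\ge2$ such that initially the head and all nonblank squares have positions $|i|<c$. Put
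$$W_n=\{(n,i):|i|\le c+n\}.$$
The two extreme cells are the ends. The cell $(n,i)$ has residue $i$ and the symbol of square $i$ at time $n$. Its mark is the state if the head is at $i$, is $\triangleright$ to the left of the head, and is $\triangleleft$ to the right. Its tile is the one at $(i,n)$ in a fixed tiling of the plane.

Let $\pi(n+1,i)$ be the cell of $W_n$ whose position is nearest to $i$. The parents of $x$ are the cells within distance $2$ of $\pi x$ in its layer. Arrows then join consecutive cells, and (L1)–(L4) hold.

**Lemma 6.** *If an infinite legal graph exists, then $\mathsf M$ has an infinite run from some configuration.*

*Proof.* By König's lemma, there are cells $x_n$, one in each layer, with $\pi x_{n+1}=x_n$. Let $C_n$ be the component of $x_n$ under the arrows. By (L2), it is a finite directed path or cycle. By (L3), $\pi[C_{n+1}]\subseteq C_n$.

Say that $y$ *has reach $j$* if, following arrows from $y$, one can make $j$ steps or arrive at a right end. Every cell has reach $0$. We claim that if $y$ has reach $j$, then $\pi y$ has reach $j+1$.

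If arrows lead from $y$ to a right end, the same holds for $\pi y$ by (L3). Otherwise take a walk $y=y_0\to\dots\to y_j$. Only $y_0$ can be an end, so its image under $\pi$ gives a walk of at least $j-1$ steps. By (L1) for $y_j$, that walk continues for two more steps or meets a right end. This proves the claim.

So each $x_n$ has reach $j$ for all $j$, and the symmetric statement holds backwards. Thus $C_n$ is either a cycle of inner cells or a path from a left end to a right end.

Suppose that some $C_n$ is a cycle. By (L3), all later components are cycles. By (L3) and (L4), $\pi$ is an isomorphism between consecutive ones. Their tiles form a tiling of a half-infinite cylinder. Two rows of this tiling coincide, which gives a doubly periodic tiling of the plane. This contradicts (F4).

So all $C_n$ are paths. By (L2), each carries exactly one state, on an inner cell, and hence describes a configuration. By (L3), $\pi$ maps the inner part of $C_{n+1}$ isomorphically onto $C_n$. By (L4), these configurations form an infinite run. ∎

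### Removing the labels

Identify $T$ with $\{1,\dots,\tau\}$. Let $J$ be the set of Boolean functions on $\{0,1\}^m$ that depend on at most two coordinates. Then $2m\le|J|\le16m^2$. Let $*\in J$ be the constant function $1$, and put
$$I=J\sqcup T,\qquad e=|J|/2,\qquad b=7|I|.$$
Choose $m>\tau$ with $2^m\ge\tau|I|$, and fix an injection $\alpha:T\times I\to\{0,1\}^m$. Put
$$A(t,i)=\{g\in J:g(\alpha(t,i))=1\}.$$
All these sets contain $*$. They have size $e>\tau$, since $J$ is closed under negation. They are distinct, since $J$ contains the coordinate functions.

Given the graph $W$ of an infinite run, define a layered graph $D(W)$ with layers $W_n\times I$. For a cell $x$ outside the first layer, with label $t$, put
$$P(x,i)=\begin{cases}P(x)\times A(t,i),& i\ne *,\\ \bigl(P(x)\times A(t,*)\bigr)\cup\bigl(\{\pi x\}\times\{1,\dots,t\}\bigr),& i=*.\end{cases}$$

**Lemma 7.** *$D(W)$ is an infinite $b$-circuit. A point of its layer $n+j$ has at least $\min(n,j)$ ancestors in layer $n$.*

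*Proof.* A cell of $W$ has at most $7$ children and, outside the first layer, between $3$ and $5$ parents. This gives (C1).

Suppose $P(x,i)\subseteq P(x',i')$, where $x,x'$ have labels $t,t'$. Then $P(x)\subseteq P(x')$ and $A(t,i)\subseteq A(t',i')$. The second inclusion gives $(t,i)=(t',i')$. The first gives $\pi x\in P(x')$, so the positions of $x$ and $x'$ differ by at most $4$. Their residues agree, so $x=x'$. This proves (C2).

For (C3), let $(y_r,i_r)$, $r=1,2,3$, be distinct parents of $(x,i)$ outside the first layer. Let $t_r$ be the label of $y_r$. Distinct parents of $x$ have distinct labels, so the three strings $\alpha(t_r,i_r)$ are distinct. Two coordinates suffice to distinguish three strings. Hence every pattern of values on these strings is realized by some $g\in J$.

Since $\pi$ does not increase distances, $z=\pi\pi x$ is a parent of each $y_r$. The point $(z,g)$ belongs to $P(y_r,i_r)$ exactly when $g(\alpha(t_r,i_r))=1$. This proves (C3).

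Finally, the ancestors in $W_n$ of a cell $x\in W_{n+j}$ include all cells within distance $j$ of $\pi^jx$. This follows by induction on $j$: applying $\pi$ reduces the radius by at most one, and taking parents adds two. If $y$ is an ancestor of $x$, then $(y,*)$ is an ancestor of $(x,i)$. The last assertion follows. ∎

In any layered graph, call a point $v$ outside the first layer *main with label $t$* if $|P(v)|\equiv t\pmod e$, where $1\le t\le\tau$. The main points, with their main parents, form a labelled layered graph. In $D(W)$ this is a copy of $W$ without its first layer.

Let $\Lambda$ consist of all patches, up to isomorphism, in which:

* every point has at most $b$ parents;
* every point of the last layer has a main parent;
* the labelled graph of main points is legal at each pair of main points of the last layer.

A patch determines the main points and their labels in its last three layers, so the last condition makes sense. Both $b$ and $\Lambda$ are computable from $\mathsf M$. Let $\varphi_{\mathsf M}$ be the formula given by Theorem C.

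If $\mathsf M$ has an infinite run, then $D(W)$ is an infinite $b$-circuit obeying $\Lambda$. So $\mathrm{Int}+\varphi_{\mathsf M}$ is not locally tabular.

Conversely, if this logic is not locally tabular, some infinite layered graph obeys $\Lambda$. Its main points from the fourth layer onward form a legal graph. All layers of that graph are nonempty, because every point there has a main parent. By Lemma 6, $\mathsf M$ has an infinite run. Therefore
$$\mathrm{Int}+\varphi_{\mathsf M}\text{ is locally tabular}\iff \mathsf M\text{ halts from every configuration}.$$
By (F3), local tabularity is $\Pi^0_2$-hard.

For the upper bound, (F2) shows that $\mathrm{Int}+\varphi$ is locally tabular iff for every $k$ there is $n$ such that no $k$-generated frame of depth exactly $n$ validates $\varphi$. Such frames have at most $B(k,n)$ points, so the condition on $\varphi,k,n$ is decidable. Theorem A follows. ∎

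## 6. Proof of Theorem B

Take an infinite run of any machine, and let $D=D(W)$. Let $F^m$ be the poset associated with the circuit $D_m,D_{m+1},\dots$. It is the subposet of $F^0=F(D)$ consisting of $D_m$, the point $g_m$, and all later layers. Put $L=\operatorname{Log}F^0$. By Lemma 2, $L$ is not locally tabular.

**Lemma 8.** *For every $k$ there is $m$ such that the $k$-generated minors of $F^m$ have bounded depth.*

*Proof.* Otherwise choose, for each $m$, a $k$-generated minor $G^m$ of $F^m$ of depth at least $m$. By Lemma 1(c), there is $a$ such that, for every $t\ge7$, the levels $a,\dots,a+t$ of $G^m$ are rigid for arbitrarily large $m$.

Such a frame has no cut in $[a,a+t-1]$. Apply Lemma 3 to this interval. The resulting chart is exact at all missed points on levels $a+4,\dots,a+t-1$. By (★), there is a missed point $x$ of depth $a+t-2$; write $[x]=\{v\}$.

By exactness, the ancestors of $x$ on level $a+4$ correspond bijectively to the ancestors of $v$ lying $t-6$ layers earlier in $D$. That layer of $D$ has index at least $m$. Lemma 7 gives
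$$\min(m,t-6)\le B(k,a+4).$$
This fails for large $t$ and $m$. ∎

Let $L'\supseteq L$ be any logic that is not locally tabular. We find a proper extension of $L'$ that is not locally tabular either.

Choose $k$ such that the $k$-generated frames of $L'$ have unbounded depth, and take $m$ from Lemma 8. Put
$$L''=L'+\operatorname{Log}F^m.$$
By (F1), the $k$-generated frames of $L''$ have bounded depth. So $L''\ne L'$.

Let $G$ be a $k$-generated frame of $L'$ of depth $n>m$. Obtain $G'$ by identifying all of $G_{\le m}$ to one point $\top$. This is a p-morphic image of $G$ of depth $n-m$, so it validates $L'$.

By (F1), $G$ is a p-morphic image of some ${\uparrow}\rho\subseteq F^0$. The composite map onto $G'$ sends all layers of index at most $m$ to $\top$. Every point of a later layer is below $g_m$. So the restriction of this map to ${\uparrow}\rho\cap F^m$ is still a surjective p-morphism. Thus $G'$ is a minor of $F^m$ and validates $L''$.

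Finally, consider in $G'$ the upset $\{\top\}$ and the upsets $(V\setminus G_{\le m})\cup\{\top\}$. Here $V$ ranges over the $k$ generating upsets of $G$ and the sets $\{x:x\not\le u\}$ with $u\in G_{\le m}$.

Suppose that a collapsing pair of $G'$ is separated by none of these. Neither point is $\top$, and in $G$ the two points are below the same members of $G_{\le m}$. They therefore form a collapsing pair of $G$ that its generators do not separate, which is impossible.

So $G'$ is $(k+B(k,m)+1)$-generated. This number does not depend on $G$, while the depth $n-m$ is unbounded. By (F2), $L''$ is not locally tabular. Hence no extension of $L$ is pre-locally tabular. ∎
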